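# Deformations of a sheaf of algebras as torsors over a groupoid

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

**0.1.** Let $A$ be a quasi-coherent sheaf of associative algebras on a scheme $X$. The main result of Gaitsgory's paper [Ga2], Theorem 4.1.2 there, describes the deformations of $A$ by means of the site $C_X(A)$ of algebras over $A$ and the sheaf of derivations $\Im(A)$ on it. First level deformations are $\Im(A)$-torsors, and the prolongations of an $i$-th level deformation $A_i$ are the global objects of a gerbe bound by $\Im(A)$. We give a short proof of this theorem. It assumes no flatness of $A$, and $X$ need not be separated.

**0.2.** The idea is to write down a presentation of the gerbe. Consider the algebra $A_i[s]/(s^2-ts)$ with its two homomorphisms to $A_i$, given by $s\mapsto 0$ and $s\mapsto t$. This is a groupoid in $C_X(A)$. Its objects are homomorphisms into $A_i$, and an arrow from $f$ to $g$ is a difference quotient $(g-f)/t$. Our gerbe is the stack of torsors over this groupoid.

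The gerbe axioms can then be read off from the exact sequence
$$0\to A\xrightarrow{t^i}A_i\xrightarrow{t}A_i\to A\to 0 .$$
Surjectivity on the right says that objects exist locally. Exactness at the second $A_i$ says that they are locally isomorphic. Exactness on the left says that their automorphisms are derivations. It remains to observe that a global torsor is represented by an algebra, and that the action of the groupoid on this algebra is multiplication by $t$.

**0.3.** Section 1 fixes the language of torsors and gerbes. Section 2 recalls the site and proves the one descent lemma that we need. In Section 3 we construct the groupoid and compute its torsors, and in Section 4 we deduce the theorem. No result of [Ga1] or [Ga2] is used.

**0.4.** In [Ga1] and [Ga2] the gerbe is defined by a category of $O[t]$-algebras over each object of the site, and the verification of the axioms is left to the reader. Such verifications are written out for commutative analogues by Wise [W, §§7–8] and Herr [H]. Both pass to polynomial algebras in order to construct local objects. Wise also compares two objects through their Baer difference, and represents a torsor by building ring operations on its sections over polynomial algebras.

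These steps are absent here. We use no free algebras, affine coverings, push-outs or Baer sums. The coverings that give the gerbe axioms are supplied by $A_i$ itself, and the three parts of the theorem follow from one computation.

**0.5.** The ingredients have earlier sources.

- The site and the interpretation of extensions as torsors go back to Quillen [Qu]. The use of gerbes is due to Gaitsgory [Ga1].
- Obstruction theory by four-term exact sequences is due to Gerstenhaber [Ge]. The triples of 3.2 are "solutions" of the above sequence in his sense. Herr [H], whose work is the closest to ours, shows in the commutative case that such solutions form a gerbe.
- Our groupoid is the one attached to the crossed bimodule $t:A_i\to A_i$; see Aldrovandi [Al] and Drinfeld [Dr]. Formula (1) below is the homotopy formula of [Al], and Proposition 3.2 is an analogue of his description of morphisms by butterflies.
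- The presentation of gerbes by groupoids (Lemma 1.3) is standard; see Duskin [Du].
- Lemma 2.2 rests on Mal'cev's observation that a reflexive relation compatible with a group law is a congruence.

Our contribution is to obtain the theorem from this groupoid, regarded as an object of the site.

## 1. Preliminaries on torsors and gerbes

**1.0.** Let $C$ be a site with fiber products and a final object. As in [Ga2], coverings are single morphisms, and "locally" means "after passing to a covering". We write $C_B$ for the site of objects over $B$. Questions of size are settled by fixing a universe.

We use two standard facts about sheaves of sets. Sheaves and their morphisms glue, that is, the categories of sheaves on the sites $C_B$ form a stack [Gi, II.3.4]. An epimorphism of sheaves $F\to Y$ identifies $Y$ with the quotient of $F$ by its kernel pair $F\times_YF$.

**1.1. Gerbes.** Let $S$ be a sheaf of abelian groups. A *gerbe bound by $S$* is a stack in groupoids $G$ with the following properties:

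- (a) $G$ has an object over some covering of the final object.
- (b) Any two objects of $G(B)$ are locally isomorphic.
- (c) For $Y\in G(B)$ we are given isomorphisms $S(B)\simeq Aut(Y)$, compatible with restrictions and with isomorphisms between objects.

The definition in [Ga2, 1.5.4] is phrased through an action of $S$-torsors on $G$. This action is the usual twisting $T\mapsto T\times^SY$, which for fixed $Y$ is an equivalence with inverse $\underline{Isom}(Y,-)$.

**1.2. Torsors over a groupoid.** Let $\Gamma$ be a groupoid in sheaves on $C$, with sheaf of objects $P$. We write $hk$ for the arrow "$h$ followed by $k$".

A *$\Gamma$-torsor over $B$* is a sheaf $Y$ on $C_B$ with a map $\rho:Y\to P$ and an operation $y\mapsto y\cdot h$. The operation is defined for arrows $h$ with source $\rho(y)$ and is compatible with restrictions. We require:

- (T1) $\rho(y\cdot h)$ is the target of $h$, $\ y\cdot id=y$, and $(y\cdot h)\cdot k=y\cdot(hk)$.
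- (T2) For $y,y'\in Y(B')$ there is exactly one $h$ with $y'=y\cdot h$.
- (T3) $Y(B')$ is nonempty for some covering $B'\to B$.

Morphisms are maps commuting with $\rho$ and with the operation. If $P$ is the final sheaf, then $\Gamma$ is a sheaf of groups and this is the usual notion of a torsor.

For $f\in P(B)$ the arrows with source $f$ form a torsor $Y_f$, with $\rho$ the target map. For any torsor $Y$, the morphisms $Y_f\to Y$ are the maps $h\mapsto y\cdot h$, where $y\in Y(B)$ and $\rho(y)=f$. By (T2) they are isomorphisms.

Hence every torsor is locally of the form $Y_f$, every morphism of torsors is invertible, and morphisms $Y_f\to Y_g$ correspond to arrows $g\to f$. Since sheaves glue and (T1)–(T3) are local conditions, $\Gamma$-torsors form a stack in groupoids. We denote it by $T_\Gamma$.

**1.3. Lemma.** *If the groupoids $\Gamma(B)$ have properties (a), (b), (c) of 1.1, then $T_\Gamma$ is a gerbe bound by $S$.*

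*Proof.* Properties (a) and (b) pass to $T_\Gamma$ by 1.2. For $\delta\in S(B)$, let $\delta_f$ be the corresponding loop at an object $f$. We have $\delta_fh=h\delta_g$ for every arrow $h:f\to g$. Therefore $y\mapsto y\cdot\delta_{\rho(y)}$ is an automorphism of any torsor $Y$ over $B$, and these automorphisms commute with restrictions and with all morphisms of torsors. The resulting homomorphism $S|C_B\to\underline{Aut}(Y)$ is an isomorphism for $Y=Y_f$, hence for every $Y$. QED

## 2. The site $C_X(A)$

**2.0.** Let $X$ be a scheme with structure sheaf $O$. An *algebra* will mean a quasi-coherent sheaf of associative unital $O$-algebras. Formulas involving elements refer to local sections. We fix an algebra $A$ on $X$.

**2.1. Definition.** An object of $C_X(A)$ is a pair $(U,B)$. Here $U$ is a finite disjoint union of open subsets of $X$, and $B$ is an algebra on $U$ with a homomorphism $\phi:B\to A|U$. A morphism $(V,B')\to(U,B)$ consists of a map $V\to U$ over $X$ and a homomorphism $B'\to B|V$ over $A|V$. It is a covering if both are surjective.

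The final object is $(X,A)$. Fiber products are formed from those of the schemes and those of the algebras.

Representable presheaves are sheaves. Indeed, let $(V,B')\to(U,B)$ be a covering, and take a morphism out of $(V,B')$ whose two pull-backs to the kernel pair agree. It kills $\ker(B'\to B|V)$, so it factors through $(V,B|V)$, and it then descends to $U$ by Zariski gluing.

We identify each object with the sheaf it represents, and often omit $U$. Coverings are then epimorphisms of sheaves. A sheaf on $C_B$ is the same as a sheaf with a map to $B$, and restriction to $C_B$ is the product with $B$.

The sheaf $\Im(A)$ assigns to $(U,B)$ the group $\Omega(B,A|U)$ of $O$-linear derivations $B\to A|U$. It is represented by $A[s]/(s^2)$.

**2.2. Lemma.** *Let $Y$ be a sheaf of sets on $C_X(A)$. Suppose that its restriction to some covering $(V,B)$ of $(X,A)$ is represented by an object $(V,F)$ over $(V,B)$. Then $Y$ is represented by an object $(X,E)$.*

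*Proof.* Put $Y_V=Y\times(V,A|V)$. The map $F=Y_V\times_{A|V}B\to Y_V$ is a base change of a covering, so it is an epimorphism. Its kernel pair
$$R=F\times_{Y_V}F=F\times_{A|V}B$$
is an algebra on $V$. The map $R\to F\times_{A|V}F$ is a monomorphism, so it has zero kernel. Thus $R$ is a subalgebra of $F\times_{A|V}F$ containing the diagonal.

Let $I=\{x\in F:(0,x)\in R\}$. This is a quasi-coherent subsheaf that maps to zero in $A|V$. Multiplying by diagonal elements shows that $I$ is a two-sided ideal. Subtracting diagonal elements shows that $R=\{(x,x'):x'-x\in I\}$. So $R$ is also the kernel pair of the covering $F\to F/I$. Hence $Y_V=(V,F/I)$, both being the quotient of $F$ by $R$.

The two pull-backs of $F/I$ to $V\times_XV$ represent the same restriction of $Y$. By Yoneda's lemma they are identified, and the identification satisfies the cocycle condition. So $F/I$ glues to an algebra $E$ over $A$ on $X$. The sheaves $Y$ and $(X,E)$ have the same gluing data on the covering $(V,A|V)$, hence are isomorphic. QED

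## 3. The groupoid of difference quotients

**3.0.** In this section $P$ is a quasi-coherent $O[t]$-algebra on $X$, with a surjective homomorphism $p:P\to A$ whose kernel is $tP$. We regard $P$ as an object of $C_X(A)$. Thus $P(B)$ is the set of $O$-algebra homomorphisms $f:B\to P$ lifting $\phi$.

**3.1.** Put
$$\Gamma=P[s]/(s^2-ts)=P\oplus Ps,$$
where $s$ is central. The homomorphisms $\Gamma\to P$ given by $s\mapsto0$ and $s\mapsto t$ will be called the source and the target. They agree modulo $t$, so they are morphisms in $C_X(A)$.

An element of $\Gamma(B)$ with source $f$ has the form $f+hs$, and its target is $g=f+th$. Here $h:B\to P$ is any $O$-linear map with $h(1)=0$ and
$$h(bb')=f(b)h(b')+h(b)g(b'). \tag{1}$$
We call $h$ an arrow from $f$ to $g$, and we compose arrows by adding them.

Let us check that this defines a groupoid. Given $h:f\to g$ and $k:g\to l$, substitute $g=f+th$ in (1) for $k$, and $g=l-tk$ in (1) for $h$. In the sum the terms $\pm t\,h(b)k(b')$ cancel, and what remains is (1) for $h+k:f\to l$. The map $0$ is an identity arrow. Finally, the right side of (1) also equals $g(b)h(b')+h(b)f(b')$, so $-h$ is an arrow from $g$ to $f$.

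**3.2. Proposition.** *The category of $\Gamma$-torsors over $(X,A)$ is canonically equivalent to the category of triples $(E,\rho,\iota)$, where $E$ is an algebra on $X$, $\rho:E\to P$ is a homomorphism of $O$-algebras, and $\iota:P\to E$ is an $O$-linear map, such that:*

- (E1) *the sequence $0\to P\xrightarrow{\iota}E\xrightarrow{p\rho}A\to0$ is exact;*
- (E2) *$\rho\iota=t$;*
- (E3) *$e\,\iota(a)=\iota(\rho(e)a)$ and $\iota(a)\,e=\iota(a\rho(e))$ for $e\in E$, $a\in P$.*

*Morphisms of triples are algebra homomorphisms commuting with $\rho$ and $\iota$.*

*Proof.* For $f\in P(V,B)$, the torsor $Y_f$ is represented by the algebra $B\times_P\Gamma$ on $V$. By Lemma 2.2, every torsor over $(X,A)$ is therefore represented by an object $(X,E)$. By Yoneda's lemma, it remains to list the torsor structures on such an object.

The map to $P$ is a homomorphism $\rho:E\to P$ over $A$. The operation is a homomorphism $\mu:E\times_P\Gamma\to E$ over $A$, where $E\times_P\Gamma=E\oplus Ps$ has the product
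$$(e+as)(e'+a's)=ee'+\big(\rho(e)a'+a\rho(e')+taa'\big)s .$$

The axiom $y\cdot id=y$ says that $\mu(e+as)=e+\iota(a)$ for an $O$-linear map $\iota$. Then $y\cdot h=y+\iota h$, so the associativity axiom holds automatically. The axiom about targets is (E2), which also ensures that $\mu$ is a map over $A$.

Multiplicativity of $\mu$ amounts to (E3) together with $\iota(a)\iota(a')=\iota(taa')$. The last identity follows from (E2) and (E3).

Axiom (T2) says that the map
$$E\oplus Ps\to E\times_AE,\qquad e+as\mapsto(e,\ e+\iota(a))$$
is an isomorphism, that is, $\iota$ is an isomorphism onto $\ker(p\rho)$. Axiom (T3) says that some covering of $(X,A)$ factors through $E$, that is, $p\rho$ is surjective. Together these are (E1).

Finally, a homomorphism commuting with $\rho$ commutes with $\mu$ if and only if it commutes with $\iota$. QED

## 4. Deformation theory

**4.0.** We now take $P$ to be a deformation of $A$. Put $O_i=O[t]/(t^{i+1})$.

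**4.1. Definitions.** The groupoid $Deform^i(A)$ consists of quasi-coherent $O_i$-algebras $A_i$ with an isomorphism $A_i/tA_i\simeq A$, such that $Tor_1^{O_i}(A_i,O)=0$. The last condition means that $\ker t=\operatorname{im}t^i$ on $A_i$. For $i=0$ we have $A_0=A$.

It follows by induction that $\ker t^k=\operatorname{im}t^{i+1-k}$ for $1\le k\le i$. Indeed, if $k\geq 2$ and $t^kx=0$, then locally $t^{k-1}x=t^ix'$, and
$$x-t^{i+1-k}x'\in\ker t^{k-1}=\operatorname{im}t^{i+2-k}.$$
In particular $\ker t^i=tA_i$, and we obtain an exact sequence of $A_i$-bimodules
$$0\to A\xrightarrow{t^i}A_i\xrightarrow{t}A_i\xrightarrow{p}A\to0. \tag{2}$$

The groupoid of prolongations $Deform^{i+1}_{A_i}(A)$ is the fiber over $A_i$ of reduction modulo $t^{i+1}$. In other words, its objects are quasi-coherent $O[t]$-algebras $E$ with a surjective $O[t]$-algebra homomorphism $\rho:E\to A_i$ such that
$$\ker\rho=t^{i+1}E=\ker(t:E\to E). \tag{3}$$
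Its morphisms are $O[t]$-algebra homomorphisms commuting with $\rho$.

**4.2. Theorem** ([Ga2, Theorem 4.1.2]). *Let $A$ be an algebra on a scheme $X$, and let $A_i\in Deform^i(A)$.*

1. *$Deform^1(A)$ is equivalent to the category of $\Im(A)$-torsors on $C_X(A)$.*
2. *The automorphism group of any object of $Deform^{i+1}_{A_i}(A)$ is canonically isomorphic to $\Omega(A,A)$.*
3. *There is a canonical gerbe $G_{A_i}$ on $C_X(A)$, bound by $\Im(A)$, with a canonical equivalence $G_{A_i}(X,A)\simeq Deform^{i+1}_{A_i}(A)$.*

*Proof.* Take $P=A_i$ in Section 3 and put $G_{A_i}=T_\Gamma$.

**Step 1. $G_{A_i}$ is a gerbe bound by $\Im(A)$.** We apply Lemma 1.3, reading (2) from right to left.

(a) Since $p$ is surjective, $P$ is a covering of $(X,A)$. Over it we have the object $id\in P(P)$.

(b) Since $\ker p=tP$, the map (source, target)$:\Gamma\to P\times_AP$ is a covering. Given $f,g\in P(B)$, its base change along $(f,g)$ is a covering of $B$ over which $f$ and $g$ are joined by an arrow.

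(c) A loop at $f\in P(B)$ is an arrow $h$ with $th=0$. By (2), $h=t^i\delta$ for a unique linear map $\delta:B\to A$, and (1) says exactly that $\delta$ is a derivation. Since arrows are composed by addition, this is an isomorphism $\Im(A)(B)\simeq Aut(f)$ compatible with restrictions and with conjugation by arrows.

**Step 2. The triples of Proposition 3.2 are the prolongations of $A_i$.** The correspondence is given by the formula $t=\iota\rho$ on $E$.

Let $(E,\rho)$ be a prolongation. By (3), multiplication by $t$ factors uniquely as $\iota\rho$. The map $\iota$ is injective with image $tE=\ker(p\rho)$, which gives (E1). Since $\rho$ is surjective, (E2) follows from $\rho(te)=t\rho(e)$, and (E3) follows from $e(te')=t(ee')=(te)e'$.

Conversely, let $(E,\rho,\iota)$ be a triple. By (E3) the operator $\iota\rho$ commutes with left and right multiplications, so $t:=\iota\rho$ makes $E$ an $O[t]$-algebra. By (E2) both $\rho$ and $\iota$ commute with $t$. By (E1) we have $P=\rho(E)+tP$, and $t$ is nilpotent on $P$, so $\rho$ is surjective.

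Since $\iota$ is injective, $\ker(t:E\to E)=\ker\rho$. Moreover $\ker\rho\subset\ker(p\rho)=\iota(P)$. Using (E2) and (2) we get
$$\ker\rho=\iota\big(\ker(t:P\to P)\big)=\iota(t^iP)=t^i\iota\rho(E)=t^{i+1}E .$$
This is (3).

As $\rho$ is surjective, $\iota$ and $t=\iota\rho$ determine each other, so the two constructions are mutually inverse. For the same reason, a homomorphism commuting with $\rho$ commutes with $\iota$ if and only if it commutes with $t$. Together with Step 1 and Proposition 3.2, this proves assertion 3.

**Step 3. The remaining assertions.** Assertion 2 is property (c) of the gerbe at the object $(X,A)$. Explicitly, a derivation $\delta$ acts by $e\mapsto e+t^{i+1}\delta(p\rho(e))$.

For assertion 1, take $i=0$. Then $P=A$ is the final object, and $\Gamma=A[s]/(s^2)$ is the sheaf of groups $\Im(A)$. So $\Gamma$-torsors are $\Im(A)$-torsors, while $Deform^1_{A_0}(A)=Deform^1(A)$. As in [Ga2], the torsor attached to $A_1$ is the sheaf of lifts of $\phi$ to $A_1$. QED

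**4.3. Cohomological form.** Write $H^n=H^n(C_X(A),\Im(A))$. Torsors are classified by $H^1$ [Gi, III.3.5.4]. A gerbe has a class in $H^2$, which vanishes if and only if the gerbe has a global object [Gi, IV.3.4.2]; the gerbe is then equivalent to that of torsors. The theorem therefore gives the following.

**First level deformations.** Their isomorphism classes are in bijection with $H^1$.

**Existence of prolongations.** A deformation $A_i$ can be prolonged if and only if the class of $G_{A_i}$ in $H^2$ vanishes.

**Classification of prolongations.** If this class vanishes, the isomorphism classes of prolongations form a torsor over $H^1$.

The identification of these groups with $Ext^n(T^\bullet(A),A)$, where $T^\bullet(A)$ is the cotangent complex, is a separate result [Ga2, Theorems 2.5 and 3.4.3]. It is not part of Theorem 4.2, and we have neither used nor reproved it.

## References

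[Al] E. Aldrovandi, *Stacks of Ann-categories and their morphisms*, arXiv:1501.07592.

[Dr] V. Drinfeld, *On a notion of ring groupoid*, arXiv:2104.07090.

[Du] J. W. Duskin, *Non-abelian cohomology in a topos*, Reprints in Theory and Applications of Categories 23 (2013), 1–165.

[Ga1] D. Gaitsgory, *Operads, Grothendieck topologies and deformation theory*, arXiv:alg-geom/9502010.

[Ga2] D. Gaitsgory, *Grothendieck topologies and deformation theory II*, arXiv:alg-geom/9508004.

[Ge] M. Gerstenhaber, *On the deformation of rings and algebras: II*, Ann. of Math. 84 (1966), 1–19.

[Gi] J. Giraud, *Cohomologie non abélienne*, Grundlehren Math. Wiss. 179, Springer, 1971.

[H] L. Herr, *Deformations of algebras with 2-extensions*, with an appendix joint with J. Wise, arXiv:2204.12040.

[Qu] D. Quillen, *On the (co-)homology of commutative rings*, Proc. Sympos. Pure Math. 17 (1970), 65–87.

[W] J. Wise, *The deformation theory of sheaves of commutative rings*, arXiv:1101.4069.
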